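\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ab}[1]{{\mathbf{#1}}}
\newcommand{\vb}[1]{\mathbf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\meet}{\wedge}
\newcommand{\join}{\vee}
\newcommand{\epsi}{\varepsilon}

\title{Mal'cev algebras with finitely many expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{08A40 (08A30, 08B10)}
\keywords{Mal'cev algebras, polynomial clones, higher commutators}

\begin{document}

\begin{abstract}
We determine the finite algebras with a Mal'cev term that have only
finitely many polynomially inequivalent expansions. The criterion is
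stated in terms of higher commutators, and it is decidable for algebras
of finite type. If it holds, every expansion is determined by its unary
polynomials and finitely many commutator operations. If it fails, the
expansions have infinitely many sequences of commutator operations.
We also answer a question of Aichinger and Mudrinski: in general, the
ternary polynomials and the higher commutators do not determine a finite
Mal'cev algebra up to polynomial equivalence.
\end{abstract}

\maketitle

\section{Introduction}

The cyclic group of order $6$ can be expanded by further operations in
exactly $17$ essentially different ways \cite{AM07}, whereas a group of
order $4$ has infinitely many such expansions \cite{Id99,Bu02}. In this
paper we decide between the finite and the infinite case for every finite
algebra with a Mal'cev term. For example, a finite solvable group has
finitely many expansions if and only if each of its nontrivial normal
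sections of prime power order is a chief factor. The general answer uses
the higher commutators of \cite{Bu01}.

A \emph{Mal'cev algebra} is an algebra $\ab{A}$ with a term $d$ that
satisfies $d(x,y,y)=d(y,y,x)=x$. We write $\Pol(\ab{A})$ for its clone of
polynomial operations and $\Pol_k(\ab{A})$ for the $k$-ary ones. Algebras
with the same polynomial clone are \emph{polynomially equivalent}.
An \emph{expansion} of $\ab{A}$ is obtained by adding operations, and it
is \emph{congruence preserving} if it has the same congruences as
$\ab{A}$. Thus the polynomially inequivalent expansions of $\ab{A}$
correspond to the clones that contain $\Pol(\ab{A})$. Since we may always
add the constants to the fundamental operations, a Mal'cev polynomial
will serve as well as a Mal'cev term.

For a list $\Gamma=(\gamma_1,\ldots,\gamma_n)$ of congruences,
$[\Gamma]=[\gamma_1,\ldots,\gamma_n]_{\ab{A}}$ denotes Bulatov's
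commutator. We have $[\gamma]=\gamma$, and the commutator of the empty
list is $1$. In Mal'cev algebras the following laws hold \cite{AM10}.
\begin{itemize}
\item (HC1) $[\Gamma]$ lies below each entry of $\Gamma$.
\item (HC2), (HC4), (HC7) The commutator is monotone and symmetric, and it
      distributes over joins in each argument.
\item (HC3) $[\gamma,\Gamma]\le[\Gamma]$.
\item (HC6) $[(\gamma_1\join\alpha)/\alpha,\ldots,
      (\gamma_n\join\alpha)/\alpha]_{\ab{A}/\alpha}
      =([\Gamma]\join\alpha)/\alpha$.
\item (HC8) $[\Gamma',[\Gamma]]\le[\Gamma',\Gamma]$.
\end{itemize}
Following Aichinger and Mudrinski \cite{AM13}, we call the lattice
$\Con(\ab{A})$ with all these operations the \emph{commutator structure}
of $\ab{A}$.

A finite Mal'cev algebra has at most countably many polynomially
inequivalent expansions \cite{Ai10,AMM14}. Their classification
therefore starts with the following problem:
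\begin{quote}
Which finite Mal'cev algebras have only finitely many polynomially
inequivalent expansions, and which invariants tell these expansions apart?
\end{quote}
Idziak \cite{Id99} conjectured that the number is finite for cyclic groups
of squarefree order. After the case of order $pq$ had been settled in
\cite{AM07}, Mayr \cite{Ma08} proved that the expansions of every group of
squarefree order are determined by their binary polynomials. Fioravanti
\cite{Fi21} obtained finiteness without constants for abelian groups of
squarefree order. In \cite{AM13} it is shown that the commutator laws
allow infinitely many sequences of operations on a finite modular lattice
exactly when the lattice is the union of two intersecting proper
intervals. For nilpotent Mal'cev algebras of finite type and prime power
order, and for products of such algebras of coprime orders, Aichinger and
Horv\'ath \cite{AH20} showed that this condition characterizes the
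existence of infinitely many congruence preserving expansions.

We solve the problem for all finite Mal'cev algebras. We also settle the
question, raised in \cite[Section~1]{AM13}, whether $\Pol_3(\ab{A})$ and
the commutator structure determine $\Pol(\ab{A})$. On four elements they
do \cite{BI03}, as is pointed out in \cite{Op16}. We will see that they do
whenever $\ab{A}$ has finitely many expansions, and that there are
counterexamples on eight elements.

\section{The cardinality of the set of expansions}

Let $\ab{A}$ be a finite Mal'cev algebra. A prime quotient
$\alpha\prec\beta$ of $\Con(\ab{A})$ is \emph{abelian} if
$[\beta,\beta]\le\alpha$. Then the sizes of the classes of $\beta/\alpha$
are powers of one prime, the \emph{characteristic} of the quotient.
A join irreducible congruence $\epsi$ has a unique lower cover $\epsi^-$,
and we call $\epsi$ \emph{abelian of characteristic $p$} if
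$\epsi^-\prec\epsi$ is. A \emph{central pair} $(\zeta,\epsi)$ consists of
abelian join irreducible congruences of the same characteristic with
\[
  [\zeta,\epsi]<\zeta<\epsi .
\]
We say that $\ab{A}$ is \emph{saturated} if the following hold.
\begin{itemize}
\item (S1) $\Con(\ab{A})$ is distributive.
\item (S2) Any two abelian join irreducible congruences of the same
      characteristic are comparable.
\item (S3) For every central pair $(\zeta,\epsi)$, every $n\in\N$ and all
      congruences $\gamma_1,\ldots,\gamma_n\not\le\epsi^-$, we have
      $\zeta\le[\gamma_1,\ldots,\gamma_n]$.
\end{itemize}
An algebra is \emph{congruence uniform} if each of its congruences has
classes of equal size. Expansions of finite groups and quasigroups have
this property.

\begin{thm}\label{thm:main}
For a finite Mal'cev algebra $\ab{A}$, the following are equivalent.
\begin{enumerate}
\item\label{it:1} $\ab{A}$ has only finitely many polynomially
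      inequivalent expansions.
\item\label{it:2} The expansions of $\ab{A}$ have only finitely many
      commutator structures.
\item\label{it:3} Any two expansions of $\ab{A}$ with the same unary
      polynomials and the same commutator operations of arity at most
      $|A|$ are polynomially equivalent.
\item\label{it:4} $\ab{A}$ is saturated.
\end{enumerate}
If $\ab{A}$ is congruence uniform, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{4}
\item\label{it:5} Any two expansions of $\ab{A}$ with the same binary
      polynomials are polynomially equivalent.
\end{enumerate}
\end{thm}

In this theorem, $\ab{A}$ may have infinitely many fundamental
operations. Although (S3) involves commutators of all arities, it can be
tested when there are finitely many.

\begin{thm}\label{thm:decide}
There is an algorithm that decides whether a given finite Mal'cev algebra
of finite type has only finitely many polynomially inequivalent expansions.
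\end{thm}

If $\Con(\ab{A})$ is distributive, then for each join irreducible $\zeta$
there is a largest congruence $\zeta^*$ that is not above $\zeta$. We call
$\ab{A}$ \emph{weakly saturated} if it satisfies (S1) and
\begin{itemize}
\item (S3$'$) For every central pair $(\zeta,\epsi)$, every $n\in\N$ and
      all congruences
      $\gamma_1,\ldots,\gamma_n\not\le\epsi^-\join\zeta^*$, we have
      $\zeta\le[\gamma_1,\ldots,\gamma_n]$.
\end{itemize}

\begin{thm}\label{thm:cp}
Let $\ab{A}$ be a finite Mal'cev algebra with a distributive congruence
lattice. Then Theorem~\ref{thm:main} remains true when ``expansions'' is
replaced by ``congruence preserving expansions'' and ``saturated'' by
``weakly saturated''.
\end{thm}

We do not treat the congruence preserving version for nondistributive
lattices. The three theorems will be proved in Section~\ref{sec:finite}.
The next one, proved in Section~\ref{sec:infinite}, shows that the
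question of \cite{AM13} has a negative answer even if $3$ is replaced by
an arbitrary function of $|A|$.

\begin{thm}\label{thm:counter}\mbox{}
\begin{enumerate}
\item For each $k\in\N$, the group $\Z_2^3$ has two polynomially
      inequivalent expansions with the same $k$-ary polynomials and the
      same commutator structure.
\item The group $\Z_2^4$ has infinitely many polynomially inequivalent
      expansions that all have the same commutator structure.
\end{enumerate}
\end{thm}

\section{Preliminaries on congruences and commutators}

From now on, $\ab{A}$ is a finite algebra with Mal'cev term $d$.
Congruences and operations are extended to tuples coordinatewise. The
congruences of $\ab{A}$ permute, and the congruence generated by $(a,b)$ is
\begin{equation}\label{eq:principal}
  \Theta(a,b)=\{(t(a),t(b)) \mid t\in\Pol_1(\ab{A})\}.
\end{equation}
A join irreducible $\epsi$ is generated by each pair in
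$\epsi\setminus\epsi^-$. If $\Con(\ab{A})$ is distributive, then $\epsi$
is \emph{join prime}: $\epsi\le\alpha\join\beta$ implies $\epsi\le\alpha$
or $\epsi\le\beta$.

We use the following facts from \cite{FM87}. If $[\mu,\mu]=0$, then each
class $o/\mu$ is an abelian group with zero $o$ and $x+y=d(x,o,y)$. On
this class $d(x,y,z)=x-y+z$, and polynomials induce affine maps between
products of such classes. If $\mu$ is also an atom, then by
\eqref{eq:principal} all these groups are vector spaces over one prime
field $\F_p$. A transpose of an abelian prime quotient is abelian of the
same characteristic.

A \emph{cube of type} $\Gamma=(\gamma_1,\ldots,\gamma_n)$ is given by
tuples $\vb{a}_i\equiv\vb{b}_i\pmod{\gamma_i}$ for $i=1,\ldots,n$. For
$I\subseteq\{1,\ldots,n\}$, its \emph{vertex} $\vb{x}_I$ has $\vb{b}_i$ in
place $i$ if $i\in I$, and $\vb{a}_i$ otherwise. The \emph{top} vertex
belongs to $I=\{1,\ldots,n\}$. The definition of the commutator gives the
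\emph{term condition}: if $t$ is a polynomial,
$\vb{y}\equiv\vb{y}'\pmod\tau$, and $t(\vb{x},\vb{y})=t(\vb{x},\vb{y}')$
at all vertices $\vb{x}$ but the top, then at the top these two values
are congruent modulo $[\Gamma,\tau]$.

\begin{lem}[{\cite[Lemma~3.2, Proposition~3.6]{Op16},
\cite[Lemma~6.13]{AM10}}]\label{lem:witness}
Let $\Gamma=(\gamma_1,\ldots,\gamma_n)$ and $o,v\in A$.
\begin{enumerate}
\item We have $(o,v)\in[\Gamma]$ if and only if some polynomial takes the
      value $v$ at the top of a cube of type $\Gamma$, and $o$ at its
      other vertices.
\item If $\gamma_i=\Theta(a_i,b_i)$ for all $i$ and $(o,v)\in[\Gamma]$,
      then there is $c\in\Pol_n(\ab{A})$ such that $c(b_1,\ldots,b_n)=v$,
      and $c(\vb{x})=o$ whenever $x_i=a_i$ for some $i$.
\end{enumerate}
\end{lem}

The \emph{alternating sum} over a cube of a function $g$ with values in an
abelian group is $\sum_I(-1)^{n-|I|}g(\vb{x}_I)$.

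\begin{lem}\label{lem:sum}
Let $[\mu,\mu]=0$, and let $g$ be a polynomial that maps the vertices of a
cube of type $\Gamma$ into $o/\mu$. Then its alternating sum is congruent
to $o$ modulo $[\Gamma]$.
\end{lem}
\emph{Proof:}
We use difference operators as in \cite{AM10}. Let
$\nabla_i g:=d(g,g_i,o)$, where $g_i$ arises from $g$ by substituting
$\vb{a}_i$ for the $i$-th block of variables. The polynomial
$\nabla_1\cdots\nabla_n g$ takes the value $o$ whenever some block equals
the corresponding $\vb{a}_i$. Its value at the top is the alternating sum.
Now apply Lemma~\ref{lem:witness}(1). \qed

A \emph{gap} of $\ab{A}$ consists of congruences
$\alpha\prec\beta\le\sigma\prec\delta$ and a list $\Gamma$ with no entry
below $\sigma$, such that the two prime quotients are abelian of the same
characteristic,
\[
  [\beta,\delta]\le\alpha, \qquad\text{and}\qquad
  \beta\not\le\alpha\join[\Gamma].
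\]

\begin{lem}\label{lem:gap}
The algebra $\ab{A}$ is saturated if and only if it has no gap. If
$\Con(\ab{A})$ is distributive, then $\ab{A}$ is weakly saturated if and
only if it has no gap in which $\alpha$ is meet irreducible.
\end{lem}
\emph{Proof:}
If the finite modular lattice $\Con(\ab{A})$ is not distributive, it
contains a diamond of covers $\alpha\prec\beta,\gamma,\gamma'\prec\delta$.
Then $[\delta,\delta]=[\beta\join\gamma,\beta\join\gamma']\le\beta$, and
likewise $[\delta,\delta]\le\gamma$. Hence $[\delta,\delta]\le\alpha$. All
prime quotients of the diamond are projective, so $\sigma:=\beta$ and
$\Gamma:=(\gamma)$ give a gap.

Now let $\Con(\ab{A})$ be distributive. If $\zeta,\epsi$ violate (S2), then
\[
  \zeta^-\prec\zeta\le\zeta\join\epsi^-\prec\zeta\join\epsi
\]
is a gap with $\Gamma=(\epsi)$. A violation of (S3) gives a gap with
congruences $\zeta^-\prec\zeta\le\epsi^-\prec\epsi$. For a violation of
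(S3$'$), we join these four congruences with $\zeta^*$ and obtain a gap
with $\alpha=\zeta^*$, which is meet irreducible.

Conversely, given a gap, let $\zeta$ and $\epsi$ be the join irreducibles
for which $\zeta^-\prec\zeta$ and $\epsi^-\prec\epsi$ transpose up to
$\alpha\prec\beta$ and $\sigma\prec\delta$, respectively. They are abelian
of the same characteristic, and
\[
  \epsi\not\le\zeta,\qquad [\zeta,\epsi]<\zeta,\qquad
  \epsi^-\le\sigma,\qquad \zeta\not\le[\Gamma].
\]
Thus (S2) or (S3) fails. If $\alpha$ is meet irreducible, then
$\alpha=\zeta^*$. Since $\epsi\not\le\alpha$, we get $\zeta<\epsi$. As
$\epsi^-\join\zeta^*\le\sigma$, (S3$'$) fails. \qed

\begin{lem}\label{lem:inherit}
Quotients and expansions of saturated algebras are saturated. Quotients
and congruence preserving expansions of weakly saturated algebras are
weakly saturated.
\end{lem}
\emph{Proof:}
By (HC6), a gap of a quotient lifts to a gap of $\ab{A}$, and meet
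irreducibility of $\alpha$ is preserved. Now consider a gap of an
expansion $\ab{B}$. Choose $\alpha\prec\beta'\le\beta$ and
$\sigma\prec\delta'\le\delta$ in $\Con(\ab{A})$. Commutators in $\ab{A}$
lie below those in $\ab{B}$. Hence the new prime quotients are abelian,
and $[\beta',\delta']_{\ab{A}}\le\alpha$. Their classes are subgroups of
the old classes, so the characteristic is unchanged. Finally,
$\beta\meet(\alpha\join[\Gamma]_{\ab{B}})=\alpha$ gives
$\beta'\not\le\alpha\join[\Gamma]_{\ab{A}}$. We have found a gap of
$\ab{A}$ with the same $\alpha$, and Lemma~\ref{lem:gap} applies. \qed

The next lemma explains the role of central pairs: for all other pairs,
an argument of the commutator may be repeated. The use of coprimality is
related to the decomposition of supernilpotent algebras into factors of
prime power order \cite{Ke99}.

\begin{lem}\label{lem:double}
Let $\Con(\ab{A})$ be distributive, and let $\zeta<\epsi$ be join
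irreducible. Assume that $\zeta$ is abelian and that $(\zeta,\epsi)$ is
not a central pair. Then for every list $\Gamma$,
\[
  \zeta\le[\epsi,\Gamma] \quad\text{implies}\quad
  \zeta\le[\epsi,\epsi,\Gamma].
\]
\end{lem}
\emph{Proof:}
If $[\epsi,\zeta]=\zeta$ or $[\epsi,\epsi]=\epsi$, this follows from
(HC8). Otherwise $\zeta$ and $\epsi$ are abelian of different
characteristics $p$ and $q$. We factor by $\zeta^*$. The image of $\zeta$
is the least nonzero congruence. The image of $\epsi$ is again join
irreducible and abelian of characteristic $q$, because the interval from
$\epsi\meet\zeta^*$ to $\epsi$ transposes to the interval from $\zeta^*$
to $\epsi\join\zeta^*$. By (HC6), we may therefore assume $\zeta^*=0$. By
(HC7) and (HC2), we may also assume that the entries of $\Gamma$ are
principal, say $\Theta(a_i,b_i)$. Suppose that $[\epsi,\Gamma]\neq0$ and
$[\epsi,\epsi,\Gamma]=0$.

Choose $a$ such that $X:=(a/\epsi)\setminus(a/\epsi^-)$ is nonempty. Let
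$P_1(x):=x$ and $P_{j+1}(x):=d(P_j(x),a,x)$. On $a/\epsi$, the polynomial
$P_p$ acts modulo $\epsi^-$ as multiplication by $p$ in a $q$-group. Hence
it maps the finite set $X$ into itself, and it has a periodic point
$b\in X$. We have $\epsi=\Theta(a,b)$.

Take $(o,v)\in\zeta$ with $o\ne v$, and let $V:=o/\zeta$. Let
$c(x,\vb{z})$ be the polynomial provided by Lemma~\ref{lem:witness}(2) for
the pairs $(a,b)$ and $(a_i,b_i)$. Put $u(x):=c(x,\vb{b})$, where
$\vb{b}=(b_i)_i$, so that $u(b)=v$. The polynomial
\[
  d\Big(c\big(d(x,a,y),\vb{z}\big),\;
        d\big(c(x,\vb{z}),o,c(y,\vb{z})\big),\; o\Big)
\]
has value $o$ if $x=a$, if $y=a$, or if some $z_i=a_i$. Since
$[\epsi,\epsi,\Gamma]=0$, it also has value $o$ for $x,y\in a/\epsi$ and
$\vb{z}=\vb{b}$. Assume moreover that $u(x),u(y)\in V$, and put
$w:=u(d(x,a,y))$. Then $d(w,u(x)+u(y),o)=o$. Reading this modulo $\zeta$,
we get $w\in V$, and therefore $w=u(x)+u(y)$.

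Consequently $u(P_p(x))=p\cdot u(x)=o$ whenever $x\in a/\epsi$ and
$u(x)\in V$. Iterating $P_p$ from its periodic point $b$, we obtain
$u(b)=o$, a contradiction. \qed

\section{Infinite sequences of expansions}\label{sec:infinite}

We add operations that are constant on the classes of one congruence and
take their values in a class of an atom. Such operations are also used in
\cite{AH20}; see \cite[Section~2]{AM13}. The main point is to bound the
commutators that they create.

\begin{thm}\label{thm:infinite}
If $\ab{A}$ has a gap, then its expansions have infinitely many commutator
structures. If moreover $\Con(\ab{A})$ is distributive and $\alpha$ is
meet irreducible, then this holds already for the congruence preserving
expansions.
\end{thm}
\emph{Proof:}
We append two entries $\delta$ to $\Gamma$ and replace every other entry
$\gamma$ by $\gamma\join\beta$. Since $[\beta,\delta]\le\alpha$, (HC3) and
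(HC7) show that we still have a gap. Let $\eta:=\alpha\join[\Gamma]$. Then
$\eta\le\alpha\join[\delta,\delta]\le\sigma$ and $\eta\meet\beta=\alpha$.
Hence we may replace $\alpha\prec\beta$ by $\eta\prec\eta\join\beta$. If
$\alpha$ is meet irreducible, this last step changes nothing. Thus we may
assume that $[\Gamma]\le\alpha$ and that all entries of
$\Gamma=(\gamma_1,\ldots,\gamma_n)$ are above $\beta$. Let $\Gamma_N$ be
$\Gamma$ followed by $N$ further entries $\delta$, and let $p$ be the
characteristic of the two prime quotients.

We first treat the case $\alpha=0$. Fix a class $V=o/\beta$ with $|V|>1$.
Let $\ab{A}_k$ be the expansion of $\ab{A}$ by all functions
$w\colon A^k\to V$ that are constant on $\sigma$-classes. These preserve
all congruences above $\beta$. We claim that
\begin{equation}\label{eq:bounds}
  [\Gamma_N]_{\ab{A}_k}\neq0 \ \text{ if } n+N\le k,
  \qquad
  [\Gamma_N]_{\ab{A}_k}=0 \ \text{ if } N\ge|A|^k.
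\end{equation}
For the first assertion, choose in each entry of $\Gamma_N$ a pair
$(a_i,b_i)\notin\sigma$. Apply Lemma~\ref{lem:witness}(1) to a function
that has a fixed value $v\in V\setminus\{o\}$ on the $\sigma$-class of
$(b_1,\ldots,b_{n+N})$, and the value $o$ elsewhere.

For the second assertion, we note that every polynomial of $\ab{A}_k$ has
the form
\[
  f(\vb{x})=t(\vb{x},u_1(\vb{x}),\ldots,u_l(\vb{x})),\qquad
  u_j=w_j(h_{j1},\ldots,h_{jk}),
\]
with $t,h_{ji}\in\Pol(\ab{A})$ and new operations $w_j$. Indeed, such an
$f$ is congruent modulo $\beta$ to $g(\vb{x}):=t(\vb{x},o,\ldots,o)$. As
$\beta\le\sigma$, we may replace $f$ by $g$ inside a new operation. So the
functions of this form are closed under all operations of $\ab{A}_k$.

Suppose that $f$ has the value $o'$ at all vertices but the top of a cube
of type $\Gamma_N$. By Lemma~\ref{lem:witness}(1), we have to show that
its value at the top is $o'$ as well. Since $[\Gamma_N]_{\ab{A}}=0$, the
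same lemma, applied to $g$ in $\ab{A}/\beta$, shows that $f$ and $g$ map
all vertices into the group $V':=o'/\beta$. The alternating sum of $g$
vanishes by Lemma~\ref{lem:sum}. It therefore suffices to prove that the
alternating sum of $f-g$ vanishes on each face obtained by fixing the
first $n$ blocks.

Such a face lies in one $\delta$-class. The polynomial
\[
  s(\vb{x},\vb{z}):=d(t(\vb{x},\vb{z}),t(\vb{x},o,\ldots,o),o')
\]
satisfies $s(\vb{x},o,\ldots,o)=o'$. By the term condition for
$[\beta,\delta]=0$, the homomorphism $s(\vb{x},\cdot)\colon V^l\to V'$ is
the same for all vertices $\vb{x}$ of the face. Hence on the face
$f-g=\sum_j\varphi_j\circ u_j$ for certain maps $\varphi_j\colon V\to V'$.

We index the vertices of the face by $\vb{e}\in\{0,1\}^N$. Modulo
$\sigma$, the tuple $(h_{j1},\ldots,h_{jk})$ takes its values in a product
$G$ of $k$ classes of the abelian congruence $\delta/\sigma$, and it is an
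affine function of $\vb{e}$. Here $G$ is an $\F_p$-space whose dimension
$m$ satisfies $p^m\le|A|^k$. Every map $G\to V'$ is given by polynomials
over $\F_p$ of total degree at most $(p-1)m<p^m\le N$. So $f-g$ is given
by polynomials of degree less than $N$ in $e_1,\ldots,e_N$. Each monomial
omits a variable, and thus its alternating sum vanishes. This proves
\eqref{eq:bounds}.

For arbitrary $\alpha$, we carry out this construction in $\ab{A}/\alpha$.
For each new operation $w$, we choose an operation $\hat w$ on $A$ that
induces $w$ modulo $\alpha$. Let $\ab{B}_k$ be the resulting expansion of
$\ab{A}$. By \eqref{eq:bounds} and (HC6), there is a least $N$ with
$[\Gamma_N]_{\ab{B}_k}\le\alpha$, and it tends to infinity with $k$.
Therefore the $\ab{B}_k$ have infinitely many commutator structures.

Finally, let $\Con(\ab{A})$ be distributive and $\alpha$ meet irreducible.
Then $w$ preserves all congruences of $\ab{A}/\alpha$. We choose $\hat w$
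congruence preserving by the method of \cite{Ka83}. Enumerate $A^k$, write
$\Theta(\vb{x},\vb{y}):=\bigvee_i\Theta(x_i,y_i)$, and successively choose
$\hat w(\vb{x})$ in the $\alpha$-class $w(\vb{x}/\alpha)$ such that
\[
  \hat w(\vb{x})\equiv\hat w(\vb{y})\pmod{\Theta(\vb{x},\vb{y})}
  \quad\text{for all earlier }\vb{y}.
\]
Any two of these requirements are compatible, because
$\Theta(\vb{y},\vb{y}')\le\Theta(\vb{x},\vb{y})\join\Theta(\vb{x},\vb{y}')$
and $w$ preserves $(\alpha\join\Theta(\vb{x},\vb{y}))/\alpha$. By the
Chinese remainder theorem for distributive lattices of permuting
equivalence relations, they have a common solution. \qed

\medskip
\emph{Proof of Theorem~\ref{thm:counter}:}
Let $\Tr\colon\F_4\to\F_2$ be the trace $y\mapsto y+y^2$. The degree of a
function between $\F_2$-spaces is its degree as a polynomial map over
$\F_2$. By Lemma~\ref{lem:witness}(1), a commutator $[\Gamma]$ in an
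expanded abelian group lies below a congruence $\beta$ if the alternating
sums of all polynomials over cubes of type $\Gamma$ lie in $0/\beta$.

(1) Let $A:=\F_4\times\F_2$ and $N:=2k+1$. Consider operations of the form
\[
  ((y_1,z_1),\ldots,(y_n,z_n))\mapsto
  \Big(\lambda_0+\sum_i\lambda_iy_i,\ \varphi(\vb{y})+\sum_i c_iz_i\Big),
\]
with $\lambda_i\in\F_4$ and $c_i\in\F_2$. Let $D_N$ consist of those for
which $\varphi$ has degree at most $N$. Let $D'_N\subseteq D_N$ consist of
those for which $\varphi=\psi+\Tr(P)$, where $\psi$ has degree less than
$N$ and $P\in\F_4[y_1,\ldots,y_n]$ has total degree at most $N$. Both sets
are clones containing addition and the constants. They have the same
$k$-ary members, since functions on $\F_4^k$ have degree at most $2k$.

The maps $(y,z)\mapsto(\lambda y,0)$ and
$(y,z)\mapsto(0,\Tr(\lambda y))$ show that both algebras have only the
congruences $0<\beta<1$, where $\beta$ belongs to $0\times\F_2$. Consider
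commutators of arity $n\ge2$. By the observation on alternating sums, they
lie below $\beta$, and they vanish if $n>N$ or if an entry is below
$\beta$. For $2\le n\le N$, the operation $(0,\Tr(y_1\cdots y_n))$ shows
$[1,\ldots,1]=\beta$. Hence the commutator structures agree.

For an $N$-ary member of $D'_N$, the alternating sum of $\varphi$ over
$\{0,y_1\}\times\cdots\times\{0,y_N\}$ is $\Tr(\lambda y_1\cdots y_N)$
with a fixed $\lambda\in\F_4$. For
$\varphi=\Tr(y_1\cdots y_{N-1}y_N^2)$ it is $\varphi$ itself. This is not
of that form, since the trace form is nondegenerate and $y\mapsto y^2$ is
not $\F_4$-linear. Hence $D_N'\neq D_N$.

(2) Let $A:=\F_2\times\F_4\times\F_2$, and write the $i$-th argument of an
operation as $(x_i,y_i,z_i)$. For $N\in\N$, let $C_N$ consist of the
operations
\[
  \Big(c_0+\sum_ic_ix_i,\ \ e_0+\sum_i(e_ix_i+\lambda_iy_i),\ \
       \varphi(\vb{x},\vb{y})+\sum_ic'_iz_i\Big),
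\]
where $c_i,c_i'\in\F_2$, $e_i,\lambda_i\in\F_4$, and $\varphi$ is a sum of
functions
\[
  g(\vb{x}),\quad g(\vb{x})\Tr(\lambda y_i),\quad
  g(\vb{x})\Tr(\lambda y_iy_j),\quad h(\vb{x})\Tr(\lambda y_iy_j^2).
\]
Here $\lambda\in\F_4$, the indices may coincide, $g\colon\F_2^n\to\F_2$ is
arbitrary, and $h\colon\F_2^n\to\F_2$ has degree at most $N$. Substitute
first and second components of the displayed kind into these functions.
Since $\Tr(\lambda y^2)=\Tr(\lambda^2y)$, we again obtain sums of such
functions. Summands of the fourth kind arise only from summands of the
fourth kind, and affine substitutions do not raise the degree of $h$. Thus
$C_N$ is a clone. It contains addition and the constants.

As in (1), and using also $(x,y,z)\mapsto(0,x,0)$, we see that the
congruences are $0<\beta<\gamma<1$, where $\beta$ and $\gamma$ belong to
$0\times0\times\F_2$ and $0\times\F_4\times\F_2$. Commutators of arity at
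least $2$ lie below $\beta$. They vanish if an entry is below $\beta$.
They also vanish if three entries are below $\gamma$, since $\varphi$ has
degree at most $2$ in $\vb{y}$. All remaining ones equal $\beta$, because
$(0,0,\Tr(y_1y_2)x_3\cdots x_n)$ shows
$[\gamma,\gamma,1,\ldots,1]=\beta$. So the commutator structure does not
depend on $N$.

To separate the clones, put $y_j=0$ for $j\ge3$, and take the alternating
sum of $\varphi$ over $\{0,y_1\}\times\{0,y_2\}$. For a member of $C_N$,
the result is
\[
  \Tr\big(y_1\,(u(\vb{x})y_2+w(\vb{x})y_2^2)\big)
\]
with $u,w\colon\F_2^n\to\F_4$ and $w$ of degree at most $N$. This function
determines $u$ and $w$. Hence
$(0,0,x_1\cdots x_{N+1}\Tr(y_1y_2^2))$ lies in $C_{N+1}\setminus C_N$. \qed

\section{Polynomials into a class of an atom}\label{sec:atom}

As in \cite{IS01,AM07,Ma08}, we study a polynomial clone through its
members whose range lies in one class of a minimal congruence. Throughout
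this section, $\Con(\ab{A})$ is distributive, $\mu$ is an atom, and
$V=o/\mu$ has more than one element. We put $\theta:=\mu^*$, and we let
$\nu$ be the largest congruence with $[\nu,\mu]=0$.

Let $M(\ab{A})$ be the set of polynomials with range in $V$. For a
congruence $\tau$, let $F_\tau$ be the set of all functions $A^n\to V$,
$n\in\N$, that are constant on $\tau$-classes. Since $\theta\meet\mu=0$,
we have $M(\ab{A})\subseteq F_\theta$. We call $\tau$ \emph{full} if
$\mu\le[\Gamma]$ for every list $\Gamma$ with no entry below $\tau$.

\begin{lem}\label{lem:retract}
For each $v\in V\setminus\{o\}$, there is $e\in\Pol_1(\ab{A})$ with
$e(o/\theta)=\{o\}$ and $e(v/\theta)=\{v\}$.
\end{lem}
\emph{Proof:}
Among the unary polynomials fixing $o$ and $v$, choose $e$ with
$|e(o/\theta)|$ minimal. Let $w\in e(o/\theta)\subseteq o/\theta$ and
$x:=d(w,o,v)$. Then $(x,w)\in\mu$ and $(x,v)\in\theta$. Hence
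$(o,x)\notin\theta$, and so $\mu\le\Theta(o,x)$. By \eqref{eq:principal},
some unary polynomial $t$ satisfies $t(o)=o$ and $t(x)=v$. Both $(t(w),o)$
and $(t(v),v)$ lie in $\theta\meet\mu=0$. Comparing $e$ with $t\circ e$,
we conclude that $w=o$.

For $y\in v/\theta$, the element $d(y,v,o)$ lies in $o/\theta$ and is
$\mu$-related to $y$. Thus $e(y)\in(o/\mu)\cap(v/\theta)=\{v\}$. \qed

\begin{lem}\label{lem:full}
Let $\tau$ be full. Assume that there is a list $\Gamma$ with no entry
below $\tau$ such that $\mu\not\le[\Gamma,\tau]$. Then
$F_\tau\subseteq M(\ab{A})$.
\end{lem}
\emph{Proof:}
Let $\vb{a}\in A^n$ and $v\in V\setminus\{o\}$. From each entry of
$\Gamma$ choose a pair $(a'_j,b'_j)\notin\tau$. Since $\tau$ is full, we
can apply Lemma~\ref{lem:witness}(2) to these pairs together with one pair
$(b,a_i)$ for each $i\le n$ and each $b\notin a_i/\tau$. Substituting
$x_i$ for the variable belonging to $(b,a_i)$, we obtain a polynomial
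$g(\vb{x},\vb{y})$ with $g(\vb{a},\vb{b}')=v$. It has the value $o$ if
$\vb{x}\notin\vb{a}/\tau$ or if some $y_j=a_j'$.

For $\vb{x}\in\vb{a}/\tau$, the term condition gives
$(g(\vb{x},\vb{b}'),v)\in[\Gamma,\tau]\le\theta$. With $e$ from
Lemma~\ref{lem:retract}, the polynomial $e(g(\vb{x},\vb{b}'))$ is
therefore $v$ on $\vb{a}/\tau$ and $o$ elsewhere. Every member of $F_\tau$
is obtained by combining such functions with disjoint supports by means of
$d(f_1,o,f_2)$. \qed

If $[\mu,\mu]=\mu$, then $\theta$ is full by (HC8), and we may take
$\tau=\theta$ and the empty list. This gives the known interpolation
result (cf.\ \cite[Section~7]{Ro24})
\begin{equation}\label{eq:nonab}
  M(\ab{A})=F_\theta \qquad\text{if } [\mu,\mu]=\mu .
\end{equation}
For the rest of this section we assume $[\mu,\mu]=0$, and we put
$\beta:=\theta\join\mu$. Then $\beta\le\nu$. Functions into the abelian
group $V$ are added pointwise.

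\begin{lem}\label{lem:switch}
For each $\vb{a}\in A^n$ there is a polynomial $s_{\vb{a}}$ such that for
all $z\in V$, we have $s_{\vb{a}}(\vb{x},z)=z$ if $\vb{x}\in\vb{a}/\nu$,
and $s_{\vb{a}}(\vb{x},z)=o$ otherwise. In particular,
$F_\nu\subseteq M(\ab{A})$.
\end{lem}
\emph{Proof:}
The restrictions to $V$ of the unary polynomials fixing $o$ form a finite
ring $R$ with identity. By \eqref{eq:principal}, $V$ is a faithful simple
$R$-module, so $R$ is a simple ring. Let $(a,b)\notin\nu$, and consider
the binary polynomials $c$ with $c(x,o)=c(b,z)=o$ for all $x,z\in A$. The
maps $c(a,\cdot)|_V$ form a two-sided ideal of $R$. It is nonzero by
Lemma~\ref{lem:witness}(2), since $[\Theta(b,a),\mu]=\mu$. Hence one of
these polynomials, say $c_{a,b}$, satisfies $c_{a,b}(a,z)=z$ for all
$z\in V$. By the term condition, $c_{a,b}(x,z)=z$ for all $x\in a/\nu$ and
$z\in V$.

Let $s_{\vb{a}}(\vb{x},\cdot)$ be the composition of the maps
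$c_{a_i,b}(x_i,\cdot)$ for all $i\le n$ and $b\notin a_i/\nu$. All of them
fix $o$. If $\vb{x}\in\vb{a}/\nu$, each is the identity on $V$. Otherwise
one of them is constantly $o$. \qed

For a congruence $\tau$, let $E(\tau)=(\epsi_1,\ldots,\epsi_r)$ list the
minimal congruences that are not below $\tau$, each once. They are join
irreducible and pairwise incomparable, and $\epsi_i^-\le\tau$. Let
$\tau<1$, so that $r\ge1$, and put
\[
  \rho_i:=\tau\join\bigvee_{j\neq i}\epsi_j .
\]
Since $\epsi_i$ is join prime, $\epsi_i\not\le\rho_i$. Therefore
\begin{equation}\label{eq:rho}
  \epsi_i\meet\rho_i\le\tau
  \qquad\text{and}\qquad
  \rho_1\meet\cdots\meet\rho_r=\tau .
\end{equation}
Given $\vb{a}\in A^n$, we define the polynomial map
\[
  q(\vb{y}_1,\ldots,\vb{y}_r):=
  d(\cdots d(d(\vb{y}_1,\vb{a},\vb{y}_2),\vb{a},\vb{y}_3)\cdots,
    \vb{a},\vb{y}_r).
\]
Choose $\vb{b}_i\in\vb{a}/\epsi_i$. The pairs $(\vb{a},\vb{b}_i)$ form a
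cube of type $E(\tau)$, and we write $\vb{q}_I\in A^n$ for the value of
$q$ at its vertex with index $I$. Then $\vb{q}_\emptyset=\vb{a}$, and
\begin{equation}\label{eq:q}
  \vb{q}_I\equiv\vb{q}_{I\setminus\{i\}}\pmod{\epsi_i},\qquad
  \vb{q}_I\equiv\vb{b}_i\pmod{\rho_i}\qquad\text{for } i\in I.
\end{equation}
For $f\colon A^n\to V$, we call $\sum_I(-1)^{r-|I|}f(\vb{q}_I)$ a
\emph{$\tau$-sum} of $f$.

\begin{lem}\label{lem:tausum}
Let $\tau<1$.
\begin{enumerate}
\item If some $f\in M(\ab{A})$ has a nonzero $\tau$-sum, then
      $\mu\le[E(\tau)]$.
\item If $\rho\not\le\tau$ and $f\in F_\rho$, then all $\tau$-sums of $f$
      vanish.
\item If $f\in F_\tau$ and all $\tau$-sums of $f$ vanish, then
      $f\in\sum_{\rho>\tau}F_\rho$.
\end{enumerate}
\end{lem}
\emph{Proof:}
Item (1) follows from Lemma~\ref{lem:sum} applied to $f\circ q$, since
$\mu$ is an atom. In (2), we have $\epsi_i\le\rho$ for some $i$, and the
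summands cancel in pairs by \eqref{eq:q}.

For (3), let $f$ be $n$-ary, and let
$\pi:=\tau\join\epsi_1\join\cdots\join\epsi_r$. In each $\pi$-class of
$A^n$ we fix a tuple $\vb{a}$. Since $\pi=\epsi_i\circ\rho_i$, each
$\rho_i$-class inside $\vb{a}/\pi$ has a representative in
$\vb{a}/\epsi_i$, and we fix these representatives too. For
$\vb{x}\in\vb{a}/\pi$, let $\vb{b}_i$ be the representative of
$\vb{x}/\rho_i$, and let $\vb{q}_I(\vb{x})$ be the resulting tuples. By
\eqref{eq:rho} and \eqref{eq:q},
$\vb{q}_{\{1,\ldots,r\}}(\vb{x})\equiv\vb{x}\pmod\tau$. Hence
\[
  f(\vb{x})=-\sum_{I\neq\{1,\ldots,r\}}(-1)^{r-|I|}f(\vb{q}_I(\vb{x})).
\]
The tuple $\vb{q}_I(\vb{x})$ depends only on $\vb{x}/\pi$ and on the
classes $\vb{x}/\rho_j$ with $j\in I$. So for $i\notin I$, the summand
with index $I$ lies in $F_{\tau\join\epsi_i}$. \qed

We can now describe the members of $M(\ab{A})$ that are constant on
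$\mu$-classes. Let
\[
  W(\ab{A}):=\{\tau\in\Con(\ab{A}) \mid
              \beta\le\tau \text{ and } \mu\le[E(\tau)]\}.
\]

\begin{thm}\label{thm:structure}
We have
\[
  M(\ab{A})\cap F_\mu\subseteq\sum_{\tau\in W(\ab{A})}F_\tau ,
\]
with equality if $\ab{A}$ is weakly saturated.
\end{thm}
\emph{Proof:}
Let $f\in M(\ab{A})\cap F_\mu$. Then $f\in F_\theta\cap F_\mu=F_\beta$.
Choose a minimal nonempty upward closed set $U$ of congruences above
$\beta$ for which we can write $f=\sum_{\rho\in U}f_\rho$ with
$f_\rho\in F_\rho$. As $F_\rho\subseteq F_\tau$ for $\rho\ge\tau$, it
suffices to show that each minimal element $\tau$ of $U$ lies in
$W(\ab{A})$. Suppose it does not. Then $\tau<1$. By
Lemma~\ref{lem:tausum}(1) and (2), all $\tau$-sums of $f$, and of each
$f_\rho$ with $\rho\neq\tau$, vanish. So do those of $f_\tau$. By
Lemma~\ref{lem:tausum}(3), we can remove $\tau$ from $U$, a contradiction.

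Now let $\ab{A}$ be weakly saturated, and let $\tau$ be minimal in
$W(\ab{A})$. We have to show $F_\tau\subseteq M(\ab{A})$. If $\nu\le\tau$,
this follows from Lemma~\ref{lem:switch}. So assume $\nu\not\le\tau$,
which means that some entry of $E(\tau)$ lies below $\nu$. We verify the
assumptions of Lemma~\ref{lem:full} with $\Gamma=E(\tau)$.

First, $\tau$ is full. Since $\beta\le\tau$, every entry $\epsi$ of
$E(\tau)$ is strictly above $\mu$. If $(\mu,\epsi)$ is a central pair for
one of them, then $\epsi^-\join\theta\le\tau$, and $\tau$ is full by
(S3$'$). Otherwise Lemma~\ref{lem:double} allows us to repeat the entries
in $\mu\le[E(\tau)]$ arbitrarily often. Each congruence that is not below
$\tau$ is above one of these entries, so $\tau$ is full by (HC2) and (HC3).

Second, suppose that $\mu\le[E(\tau),\tau]$. Since $\mu$ is join prime,
(HC7) gives a join irreducible $\zeta\le\tau$ with
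$\mu\le[E(\tau),\zeta]$. Then $\zeta\ge\mu$, and $\zeta\neq\mu$ because an
entry of $E(\tau)$ lies below $\nu$. Hence
$\zeta\not\le\theta\join\mu=\beta$, and $\tau':=\tau\meet\zeta^*$
satisfies $\beta\le\tau'<\tau$. A congruence fails to be below $\tau'$
exactly if it is above $\zeta$ or above an entry of $E(\tau)$. Thus every
entry of $E(\tau')$ occurs in $(E(\tau),\zeta)$, and (HC3) yields
$\tau'\in W(\ab{A})$. This contradicts the minimality of $\tau$. \qed

\section{Algebras with finitely many expansions}\label{sec:finite}

\begin{thm}\label{thm:determined}
Let $\ab{A}$ and $\ab{B}$ be weakly saturated algebras on the same finite
set with a common Mal'cev polynomial. Assume one of the following.
\begin{itemize}
\item[(a)] $\Pol_1(\ab{A})=\Pol_1(\ab{B})$, and $\ab{A}$ and $\ab{B}$ have
      the same commutator operations of arity at most $|A|$.
\item[(b)] $\Pol_2(\ab{A})=\Pol_2(\ab{B})$, and $\ab{A}$ is congruence
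      uniform.
\end{itemize}
Then $\ab{A}$ and $\ab{B}$ are polynomially equivalent.
\end{thm}
\emph{Proof:}
Let $\ab{C}$ be the algebra with the operations of both $\ab{A}$ and
$\ab{B}$. If $\Pol_k(\ab{A})=\Pol_k(\ab{B})$, then this set is closed
under the operations of $\ab{C}$, and so it equals $\Pol_k(\ab{C})$. In
particular, the three algebras have the same congruences, and $\ab{C}$ is
weakly saturated by Lemma~\ref{lem:inherit}. By \cite[Theorem~1.3]{Op16},
for each list $\Gamma$ there is a largest clone that contains $d$,
preserves the entries of $\Gamma$, and gives all sublists of $\Gamma$ the
same commutators as $\ab{A}$. So in case (a), $\ab{C}$ has the same
commutator operations of arity at most $|A|$ as $\ab{A}$. It suffices to
compare each of $\ab{A}$ and $\ab{B}$ with $\ab{C}$, and hence we may
assume that $\ab{B}$ is an expansion of $\ab{A}$.

In both cases, $\ab{A}$ and $\ab{B}$ have the same unary polynomials and
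the same binary commutator; in case (b), use Lemma~\ref{lem:witness} and
(HC7). We proceed by induction on $|A|$. Let $|A|>1$, and let $\mu$ be an
atom. We first show that
\begin{equation}\label{eq:MM}
  M(\ab{B})=M(\ab{A})
\end{equation}
for every class $V=o/\mu$ with $|V|>1$. By \eqref{eq:nonab}, we may assume
$[\mu,\mu]=0$.

We claim that $W(\ab{B})\subseteq W(\ab{A})$. The number of join
irreducible elements of a finite distributive lattice equals its height,
so each list $E(\tau)$ has fewer than $|A|$ entries. This proves the claim
in case (a). In case (b), let $\tau\in W(\ab{B})$ with $\tau<1$, let
$a\in A$, and let $v\in V\setminus\{o\}$. By Theorem~\ref{thm:structure},
the function $\chi$ that is $v$ on $a/\tau$ and $o$ elsewhere lies in
$\Pol_1(\ab{B})=\Pol_1(\ab{A})$. By uniformity, we can choose
$b_i\in a/\epsi_i$ outside $a/\tau$ for each entry $\epsi_i$ of $E(\tau)$.
Then \eqref{eq:rho} and \eqref{eq:q} show that $\vb{q}_I\in a/\tau$ only
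for $I=\emptyset$. So $\chi$ has the $\tau$-sum $\pm v$, and
$\tau\in W(\ab{A})$ by Lemma~\ref{lem:tausum}(1).

From the claim and Theorem~\ref{thm:structure}, we obtain
$M(\ab{B})\cap F_\mu\subseteq M(\ab{A})$. Now let $f\in M(\ab{B})$ be
$n$-ary, and let $T$ be a set of representatives of the $\nu$-classes of
$A^n$. For $\vb{a}\in T$, the unary functions
$f_{\vb{a},i}(y):=f(a_1,\ldots,a_{i-1},y,a_{i+1},\ldots,a_n)$ lie in
$M(\ab{A})$. With the polynomials $s_{\vb{a}}$ of $\ab{A}$ from
Lemma~\ref{lem:switch}, we define a member of $M(\ab{A})$ by
\[
  f'(\vb{x}):=\sum_{\vb{a}\in T}
     s_{\vb{a}}\Big(\vb{x},\sum_{i=1}^nf_{\vb{a},i}(x_i)\Big).
\]
On $\vb{a}/\nu$, the difference $f-f'$ agrees with the polynomial
$h(\vb{x}):=f(\vb{x})-\sum_if_{\vb{a},i}(x_i)$ of $\ab{B}$. If $x_j=a_j$
for all $j\neq i$, then $h(\vb{x})$ does not depend on $x_i$. By the term
condition for $[\nu,\mu]_{\ab{B}}=0$, the value of $h$ at any
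$\vb{x}\in\vb{a}/\nu$ does not change when $x_i$ moves inside its
$\mu$-class. Hence $f-f'\in M(\ab{B})\cap F_\mu\subseteq M(\ab{A})$, and
\eqref{eq:MM} follows.

Finally, let $f\in\Pol_n(\ab{B})$ be arbitrary. By (HC6) and
Lemma~\ref{lem:inherit}, the induction hypothesis applies to $\ab{A}/\mu$
and $\ab{B}/\mu$. So some $g\in\Pol_n(\ab{A})$ is congruent to $f$ modulo
$\mu$ everywhere. Choose such a $g$ that agrees with $f$ in as many places
as possible. Suppose that $o:=g(\vb{a})\neq f(\vb{a})$. The function
$u:=d(f,g,o)$ has its range in $o/\mu$, so it is a polynomial of $\ab{A}$
by \eqref{eq:MM}. Then $d(u,o,g)$ is a polynomial of $\ab{A}$ that is
congruent to $f$ modulo $\mu$. It agrees with $f$ wherever $g$ does, and
also at $\vb{a}$. This contradiction shows $f=g$. \qed

\medskip
\emph{Proof of Theorems~\ref{thm:main} and~\ref{thm:cp}:}
The implication \eqref{it:1}$\Rightarrow$\eqref{it:2} holds because the
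polynomials determine the commutator structure. Lemma~\ref{lem:gap} and
Theorem~\ref{thm:infinite} give \eqref{it:2}$\Rightarrow$\eqref{it:4}. If
\eqref{it:4} holds, then all expansions under consideration are weakly
saturated by Lemma~\ref{lem:inherit}. Now Theorem~\ref{thm:determined}
gives \eqref{it:3}, and in the congruence uniform case also \eqref{it:5}.
Each of \eqref{it:3} and \eqref{it:5} implies \eqref{it:1}, since on a
finite set the invariants in question take finitely many values. \qed

\medskip
A congruence $\gamma$ is \emph{supernilpotent} if
$[\gamma,\ldots,\gamma]=0$ for some number of entries. We need two results
of Mayr and Szendrei \cite[Section~4]{MS21} on finite Mal'cev algebras of
finite type. First, supernilpotence of a congruence is decidable. Second,
a nilpotent congruence whose class sizes are powers of one prime is
supernilpotent.

\medskip
\emph{Proof of Theorem~\ref{thm:decide}:}
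Each single commutator is computable by Lemma~\ref{lem:witness} and (HC7).
So we can check (S1) and (S2) and list the central pairs. Assume that (S1)
and (S2) hold, let $(\zeta,\epsi)$ be a central pair, and write
$E(\epsi^-)=(\epsi,\epsi_1,\ldots,\epsi_s)$. If some $\epsi_j$ is not
above $\zeta$, then (S3) fails. Otherwise $\zeta<\epsi_j$ for all $j$.
Since $\epsi_j$ and $\epsi$ are incomparable, (S2) shows that
$(\zeta,\epsi_j)$ is not a central pair. By Lemma~\ref{lem:double}, (S3)
holds for $(\zeta,\epsi)$ if and only if
\[
  \zeta\le\kappa_N:=
  [\underbrace{\epsi,\ldots,\epsi}_{N},\epsi_1,\ldots,\epsi_s]
  \qquad\text{for all } N\in\N.
\]
It remains to compute an index from which the descending sequence
$(\kappa_N)$ is constant.

Write $\epsi=\Theta(a,b)$ and $\epsi_j=\Theta(a_j,b_j)$. Let $\ab{P}$ be
the subalgebra $\Pol_s(\ab{A})$ of $\ab{A}^{A^s}$, with $\ab{P}=\ab{A}$ if
$s=0$. For $x\in A$, let $\bar x\in P$ be the constant function with value
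$x$. Let $\bar\epsi:=\Theta_{\ab{P}}(\bar a,\bar b)$, and let $\lambda_N$
be the $N$-ary commutator $[\bar\epsi,\ldots,\bar\epsi]_{\ab{P}}$. We
claim that $(o,v)\in\kappa_N$ if and only if there is $g\in P$ such that
\[
  (\bar o,g)\in\lambda_N,\qquad g(b_1,\ldots,b_s)=v,\qquad
  g(\vb{z})=o \text{ whenever some } z_j=a_j .
\]
The $N$-ary polynomials of $\ab{P}$ are the maps that send
$(g_1,\ldots,g_N)$ to
$\vb{z}\mapsto c(g_1(\vb{z}),\ldots,g_N(\vb{z}),\vb{z})$, where
$c\in\Pol_{N+s}(\ab{A})$. If $(o,v)\in\kappa_N$, take $c$ from
Lemma~\ref{lem:witness}(2) and put $g(\vb{z}):=c(b,\ldots,b,\vb{z})$. Then
$(\bar o,g)\in\lambda_N$ by Lemma~\ref{lem:witness}(1) in $\ab{P}$.
Conversely, given $g$, Lemma~\ref{lem:witness}(2) in $\ab{P}$ provides $c$
such that $c(b,\ldots,b,\vb{z})=g(\vb{z})$, and $c(\vb{y},\vb{z})=o$
whenever some $y_i=a$. On the cube $\{a,b\}^N\times\prod_j\{a_j,b_j\}$,
this polynomial witnesses $(o,v)\in\kappa_N$. The claim follows.

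Thus $\lambda_N$ determines $\kappa_N$. By (HC6), the eventual value of
$(\lambda_N)$ is the least congruence $\lambda\le\bar\epsi$ for which
$\bar\epsi/\lambda$ is supernilpotent in $\ab{P}/\lambda$. It can be found
by \cite{MS21}. We compute $\lambda_1,\lambda_2,\ldots$ until
$\lambda_N=\lambda$, and then test whether $\zeta\le\kappa_N$. \qed

\medskip
We close with two consequences. The first is the positive part of the
answer to the question in \cite{AM13}.

\begin{cor}
Let $\ab{A}$ be a weakly saturated finite Mal'cev algebra. Then every
algebra $\ab{B}$ with $\Pol_3(\ab{B})=\Pol_3(\ab{A})$ and the same
commutator structure as $\ab{A}$ is polynomially equivalent to $\ab{A}$.
\end{cor}
\emph{Proof:}
The algebra $\ab{B}$ has the Mal'cev polynomial $d$ and is weakly
saturated as well. Hence Theorem~\ref{thm:determined} applies. \qed

\medskip
The first item of the next corollary contains the theorem of \cite{Ma08}
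on groups of squarefree order.

\begin{cor}\mbox{}
\begin{enumerate}
\item A congruence uniform Mal'cev algebra of squarefree order has
      finitely many polynomially inequivalent expansions, and they are
      distinguished by their binary polynomials.
\item A finite solvable group $G$ has infinitely many polynomially
      inequivalent expansions if and only if it has normal subgroups
      $L<K<H$ such that $H/L$ has prime power order.
\item A finite associative ring has finitely many polynomially
      inequivalent expansions if and only if for every prime $p$, the
      $p$-primary component $J_p$ of its Jacobson radical $J$ is zero or a
      minimal ideal.
\end{enumerate}
\end{cor}
\emph{Proof:}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:gap}, we have to decide
whether there is a gap.

(1) By uniformity, a gap of characteristic $p$ would make $|A|$ divisible
by $p^2$.

(2) We identify congruences with normal subgroups. Given $L<K<H$, we may
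assume $L\prec K\prec H$. Then $K/L$ is central in $H/L$, and $H/L$ is a
supernilpotent congruence of $G/L$. So $L\prec K\le K\prec H$ is a gap for
a sufficiently long list $(H,\ldots,H)$.

Conversely, take a gap of characteristic $p$, and let $L\ge\alpha$ be
maximal among the normal subgroups not containing $\beta$. The $p$-group
$\beta L/L$ is the unique minimal normal subgroup of $G/L$. If it is
properly contained in its centralizer, choose a normal subgroup $H/L$
covering it inside the centralizer. Since $G$ is solvable, $H/L$ is
nilpotent. Its Sylow subgroups are normal in $G/L$, so it is a $p$-group,
and $L<\beta L<H$ is as required. Otherwise
$\beta\le\sigma\le\delta\le\beta L$. Then
$\sigma/(\sigma\cap L)\cong\beta L/L$, and $\sigma\cap L<\sigma<\delta$ is
as required.

(3) The prime quotients of the ideal lattice are abelian below $J$ and
nonabelian above $J$. By the Jordan--H\"older theorem, the number of
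abelian quotients of characteristic $p$ in a maximal chain is the height
of $J_p$ in this lattice. If it is at most $1$ for all $p$, there is no
gap. Otherwise take ideals $0\prec K\prec H\le J_p$. Since $H$ is
nilpotent, $[K,H]=KH+HK=0$, and $H$ is supernilpotent. This gives a gap as
in (2). \qed

\begin{thebibliography}{AMM14}

\bibitem[AH20]{AH20}
E.~Aichinger and G.~Horv\'ath, \emph{Congruence preserving expansions of
nilpotent algebras}, Internat. J. Algebra Comput. \textbf{30} (2020),
167--179. arXiv:1903.07148.

\bibitem[Aic10]{Ai10}
E.~Aichinger, \emph{Constantive Mal'cev clones on finite sets are finitely
related}, Proc. Amer. Math. Soc. \textbf{138} (2010), 3501--3507.

\bibitem[AM07]{AM07}
E.~Aichinger and P.~Mayr, \emph{Polynomial clones on groups of order
$pq$}, Acta Math. Hungar. \textbf{114} (2007), 267--285.

\bibitem[AM10]{AM10}
E.~Aichinger and N.~Mudrinski, \emph{Some applications of higher
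commutators in Mal'cev algebras}, Algebra Universalis \textbf{63} (2010),
367--403.

\bibitem[AM13]{AM13}
E.~Aichinger and N.~Mudrinski, \emph{Sequences of commutator operations},
Order \textbf{30} (2013), 859--867. arXiv:1205.3297.

\bibitem[AMM14]{AMM14}
E.~Aichinger, P.~Mayr, and R.~McKenzie, \emph{On the number of finite
algebraic structures}, J. Eur. Math. Soc. \textbf{16} (2014), 1673--1686.

\bibitem[BI03]{BI03}
A.~Bulatov and P.~M. Idziak, \emph{Counting Mal'tsev clones on small
sets}, Discrete Math. \textbf{268} (2003), 59--80.

\bibitem[Bul01]{Bu01}
A.~Bulatov, \emph{On the number of finite Mal'tsev algebras},
Contributions to General Algebra 13, Heyn, Klagenfurt, 2001, pp.~41--54.

\bibitem[Bul02]{Bu02}
A.~Bulatov, \emph{Polynomial clones containing the Mal'tsev operation of
the groups $\Z_{p^2}$ and $\Z_p\times\Z_p$}, Mult.-Valued Log. \textbf{8}
(2002), 193--221.

\bibitem[Fio21]{Fi21}
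S.~Fioravanti, \emph{Expansions of abelian square-free groups}, Internat.
J. Algebra Comput. \textbf{31} (2021), 623--638.

\bibitem[FM87]{FM87}
R.~Freese and R.~McKenzie, \emph{Commutator theory for congruence modular
varieties}, London Math. Soc. Lecture Note Ser., vol.~125, Cambridge
University Press, 1987.

\bibitem[Idz99]{Id99}
P.~M. Idziak, \emph{Clones containing Mal'tsev operations}, Internat. J.
Algebra Comput. \textbf{9} (1999), 213--226.

\bibitem[IS01]{IS01}
P.~M. Idziak and K.~S{\l}omczy\'nska, \emph{Polynomially rich algebras},
J. Pure Appl. Algebra \textbf{156} (2001), 33--68.

\bibitem[Kaa83]{Ka83}
K.~Kaarli, \emph{Compatible function extension property}, Algebra
Universalis \textbf{17} (1983), 200--207.

\bibitem[Kea99]{Ke99}
K.~A. Kearnes, \emph{Congruence modular varieties with small free
spectra}, Algebra Universalis \textbf{42} (1999), 165--181.

\bibitem[May08]{Ma08}
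P.~Mayr, \emph{Polynomial clones on squarefree groups}, Internat. J.
Algebra Comput. \textbf{18} (2008), 759--777.

\bibitem[MS21]{MS21}
P.~Mayr and \'A.~Szendrei, \emph{Algebras from congruences}, Algebra
Universalis \textbf{82} (2021), Paper No.~55. arXiv:1910.00689.

\bibitem[Opr16]{Op16}
J.~Opr\v{s}al, \emph{A relational description of higher commutators in
Mal'cev varieties}, Algebra Universalis \textbf{76} (2016), 367--383.
arXiv:1412.5776.

\bibitem[Ros24]{Ro24}
B.~Rossi, \emph{On polynomial completeness properties of finite Mal'cev
algebras}, Internat. J. Algebra Comput. \textbf{34} (2024).
arXiv:2309.04310.

\end{thebibliography}

\end{document}
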